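\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}

\title{Optimal splitting fields for real irreducible representations of finite groups of given exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all number fields $K$ such that every irreducible character $\chi$ of a finite group of exponent dividing $n$, if afforded over $\R$, is afforded over $K(\chi)$. The field $\Q(\zeta_n)\cap\R$ was known to have this property; the least possible degree turns out to be an explicit power of $2$. We also describe the Brauer classes of the real-valued characters of these groups, and find the exact maximum of their Schur indices over each $p$-adic field.
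\end{abstract}

\section{Introduction}

Fix a positive integer $n$, and put $F:=\Q(\zeta_n)$ and $E:=F\cap\R$, where $\zeta_n:=e^{2\pi i/n}$. Throughout, $G$ ranges over the finite groups of exponent dividing $n$. By Brauer's theorem \cite[(10.3)]{Is}, every $\chi\in\Irr(G)$ is afforded over $F$. Call $\chi$ \emph{orthogonal} if it is afforded over $\R$. Pasechnik \cite{Pa} proved that orthogonal characters are afforded over $E$.

A field of realisation must contain the values of $\chi$, and one may ask how much has to be added to them. We call a field $K$ of characteristic $0$ \emph{sufficient} if every orthogonal character $\chi$ of every $G$ is afforded over $K(\chi)$. Thus \cite{Pa} says that $E$ is sufficient. If $4\nmid n$ then every field is sufficient, by \cite[(10.9)]{Is} and the Brauer--Speiser theorem. Our first result finds all sufficient number fields in the remaining case.

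\begin{theorem}\label{mainthm}
Let $4\mid n$, and let $K$ be a number field. For a finite place $v$ of $K$, let $r_v$ be the $2$-rank of the abelian group $\Gal(K_v(\zeta_n)/K_v)$. Then $K$ is sufficient if and only if the following conditions hold.
\begin{itemize}
\item[(a)] For each $v$ above an odd prime divisor of $n$, one has $r_v\le 1$.
\item[(b)] For each $v\mid 2$, either $r_v\le 2$ or $[K_v(\zeta_n):\Q_2(\zeta_n)]$ is even.
\item[(c)] If the order of $2$ modulo some odd prime divisor of $n$ is not divisible by $4$, then $[K_v:\Q_2]$ is even for each $v\mid 2$.
\end{itemize}
\end{theorem}

Write $n_p$ for the $p$-part of $n$, and $f_p$ for the order of $p$ modulo $n/n_p$. For an odd prime $p\mid n$, let $d_p$ be the $2$-part of $\gcd(p-1,f_p)$. Put $d_2:=1$ if $n$ is a power of $2$, or if $n_2=4$ and the order of $2$ modulo each odd prime divisor of $n$ is divisible by $4$. Otherwise put $d_2:=2$.

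\begin{corollary}\label{cor}
Let $4\mid n$.
\begin{itemize}
\item[(i)] The subfield $\Q(\zeta_{4\kappa})\cap\R$ of $E$ is sufficient, where $\kappa$ is the product of the distinct odd primes dividing $n$.
\item[(ii)] The degree of any sufficient number field is divisible by $d(n):=\max_{p\mid n}d_p$, and there is a totally real sufficient field of degree $d(n)$.
\end{itemize}
\end{corollary}

\paragraph{Remark.} For $n=840$ the field $E$ has degree $96$, whereas Theorem~\ref{mainthm} shows that its subfield $\Q(\sqrt{42})$ is sufficient. A real quadratic field suffices whenever all odd prime divisors of $n$ are $3$ modulo $4$. The field $\Q$ is sufficient exactly when $d(n)=1$, e.g.\ for $n=20$.

For a field $k$ of characteristic $0$, let $[\chi]_k\in\Br(k(\chi))$ be the class of the simple component of $kG$ belonging to $\chi$. Its index is the \emph{Schur index} $m_k(\chi)$, which equals $1$ if and only if $\chi$ is afforded over $k(\chi)$. We write Brauer groups additively, and $(a,b)$ for the class of a quaternion algebra. A real-valued $\chi$ has $[\chi]_\R=(-1,\nu_2(\chi))$, where $\nu_2(\chi)=\pm1$ is the \emph{Frobenius--Schur indicator}.

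Our second result identifies the classes themselves, and covers both indicators and arbitrary fields $K$. Let $4\mid n$, and let $L\subseteq E$ be a subfield with $[E:L]$ a power of $2$. Let $h$ be the largest divisor of $n$ for which $\Gal(L(\zeta_h)/L)$ has exponent dividing $n_2$, and put $R:=L(\zeta_h)\cap\R$. Define $B_n(L)\le\Br(L)$ to be the group generated by
\begin{itemize}
\item the quaternion algebras $(a,b)$, with $a,b\in L^*$ and $\sqrt a,\sqrt b\in R$;
\item the cyclic algebras $(Z/L,-1)$, with $Z\subseteq R$ cyclic over $L$ of degree dividing $n_2/2$.
\end{itemize}

\begin{theorem}\label{classthm}
Let $n$ and $L$ be as above, and $\nu=\pm1$. As $G$ varies, the classes $[\chi]_L$ of the $L$-valued $\chi\in\Irr(G)$ with $\nu_2(\chi)=\nu$ form exactly the coset
\[
(-1,\nu)+B_n(L).
\]
A field $K$ of characteristic $0$ is sufficient if and only if $KL$ splits $B_n(L)$ for each of the finitely many such $L$.
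\end{theorem}

As $B_n(E)=0$, the theorem of \cite{Pa} is the case $L=E$, $\nu=1$. Finally, the local part of our argument needs no reality assumption, and gives a sharp form of Brauer's theorem. Put $n^*:=n/\gcd(n,2)$, and let $C_d$ be the cyclic group of order $d$.

\begin{theorem}\label{localthm}
Let $n$ be arbitrary, $k$ a finite extension of $\Q_p$, and $D:=\Gal(k(\zeta_n)/k)$. The maximum $d$ of $m_k(\chi)$, over all $G$ and all $\chi\in\Irr(G)$, is as follows, and each $m_k(\chi)$ divides it.
\begin{itemize}
\item[(i)] For $p$ odd, $d$ is the largest divisor of $\gcd(p-1,n^*)$ such that $D$ contains $C_d\times C_d$.
\item[(ii)] For $p=2$ and $4\mid n$, one has $d=2$ if $[k:\Q_2]$ is odd, or if $D$ has $2$-rank $3$ and $[k(\zeta_n):\Q_2(\zeta_n)]$ is odd. In all other cases with $p=2$ one has $d=1$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem~\ref{mainthm}}

We use standard facts on Brauer groups of local and global fields, and two classical bounds. The Brauer--Speiser theorem \cite[p.~171]{Is} gives $m_\Q(\chi)\le2$ for real-valued $\chi$. Witt's theorem \cite{Wi}, \cite[Ch.~4]{Ya} says that $m_{\Q_p}(\chi)$ divides $p-1$ for $p$ odd, and divides $2$ for $p=2$. For each $k$ we fix an embedding of $F$ in $k(\zeta_n)$. The choice is immaterial, as Galois conjugation permutes the orthogonal characters. We denote complex conjugation by $c$, and note that
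\begin{equation}\label{decomp}
\Gamma_p:=\Gal(\Q_p(\zeta_n)/\Q_p)\cong(\Z/n_p\Z)^*\times C_{f_p}.
\end{equation}
This group has $2$-rank at most $2$ for $p$ odd, and at most $3$ for $p=2$.

Let $M/k$ be a Galois extension with group $\Delta$, where $M$ contains the group $\mu_j$ of $j$-th roots of unity. An \emph{extension of $\Delta$ by $\mu_j$} is a group $P$ with normal subgroup $\mu_j$ and quotient $\Delta$, acting on $\mu_j$ in the natural way. Its factor set defines a crossed product, whose class we denote by $[P]\in\Br(k)$. This class is additive in the factor set, and vanishes if $P$ splits. It is unchanged if $P$ is pulled back to a larger Galois group, or pushed out to a larger group of roots of unity. Over $k'\supseteq k$ it becomes the class of the preimage of $\Gal(Mk'/k')$ in $P$.

We start from the following reduction, see \cite[Ch.~3]{Ya}.

\begin{theorem}\label{BW}
(Brauer--Witt) Let $\chi\in\Irr(G)$ be $k$-valued, and let $[k(\zeta_n):k]$ be a power of a prime $\ell$. Then $[\chi]_k=[H]$, where $H$ is a section of $G$ and an extension of $\Gal(k(\zeta_j)/k)$ by $\mu_j$, for some $j\mid n$. \qed
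\end{theorem}

To study the $\ell$-part of $m_k(\chi)$ for a general $k$, we replace $k$ by the fixed field of the Sylow $\ell$-subgroup of $\Gal(k(\zeta_n)/k(\chi))$. We call this the \emph{$\ell$-reduction}. It replaces $m_k(\chi)$ by its $\ell$-part, and makes Theorem~\ref{BW} applicable.

All our bounds come from keeping track of the exponent of $H$. If $uzu^{-1}=z^s$, then
\begin{equation}\label{power}
(zu)^j=z^{S}u^j,\qquad S=1+s+\dots+s^{j-1}.
\end{equation}
When $j$ is a power of $\ell$ and $s\equiv1\pmod\ell$, we have $j\mid S$. If moreover $\ell$ is odd or $s\equiv1\pmod 4$, then $S/j$ is prime to $\ell$. Applying \eqref{power} to Sylow subgroups, we see that a semidirect product $\mu_j\rtimes X$ has exponent $\operatorname{lcm}(j,\exp X)$.

\begin{lemma}\label{reduction}
(i) In Theorem~\ref{BW}, put $N:=n_\ell$. Then $[\chi]_k=[P]$ for an extension $P$ of $\Gal(k(\zeta_j)/k)$ by $\mu_N$, with $N\mid j\mid n$ and $\exp P\mid N$.

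(ii) Let $k$ be any field of characteristic $0$, let $j\mid n$, and let $P$ be an extension of $\Gal(k(\zeta_j)/k)$ by a subgroup of $\mu_j$, with $\exp P\mid n$. Then $[P]=[\chi]_k$ for a $k$-valued irreducible character $\chi$ of some $G$.
\end{lemma}
\begin{proof}
(i) Let $H_0$ be the quotient of $H$ by the $\ell'$-part of $\mu_j$. The Galois group is an $\ell$-group, so $[H_0]=[H]$ and $\exp H_0\mid N$. Replace $j$ by $\operatorname{lcm}(j,N)$, and let $X$ be the pull-back of $H_0$ to the new Galois group. It embeds in $H_0\times\Gal(k(\zeta_N)/k)$, so $\exp X\mid N$. The push-out $P$ of $X$ to $\mu_N$ is a quotient of $\mu_N\rtimes X$, and hence $\exp P\mid N$.

(ii) The push-out $G$ of $P$ to $\mu_j$ is a quotient of $\mu_j\rtimes P$, so $\exp G\mid n$. The group $G$ spans the crossed product over $k$. The latter is therefore a simple component of $kG$, with centre $k$.
\end{proof}

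\begin{lemma}\label{centraliser}
Let $N\ge4$ be a power of $2$, let $\Delta=\Gal(M/k)$ be abelian, and let $P$ be an extension of $\Delta$ by $\mu_N$ with $\exp P\mid N$. Suppose that $\tau\in\Delta$ is an involution inverting $\mu_N$, and let $t\in P$ lift $\tau$. Then $t^2=\pm1$ and
\[
[P]=(-1,t^2)+[P_1],
\]
where $P_1\le P$ is an extension of $\Gal(M^\tau/k)$ by $\{\pm1\}$.
\end{lemma}
\begin{proof}
The centraliser of $t$ in $\mu_N$ is $\{\pm1\}$, so $t^2=\pm1$. Let $u\in P$, and write $tut^{-1}=yu$ with $y\in\mu_N$. Then $(tu)^2=\pm yu^2$, and $u^2$ acts on $\mu_N$ by an exponent congruent to $1$ modulo $4$. By \eqref{power},
\[
1=(tu)^N=(\pm y)^Su^N=y^S,
\]
with $S$ an odd multiple of the even number $N/2$. Hence $y=x^2$ for some $x\in\mu_N$, and $t(xu)t^{-1}=x^{-1}yu=xu$. Thus every element of $\Delta$ has a lift commuting with $t$, unique up to sign.

We have $\Delta=\langle\tau\rangle\times\Delta_1$, where $\Delta_1:=\Gal(M/k(i))\cong\Gal(M^\tau/k)$. Let $P_1$ consist of the lifts of elements of $\Delta_1$ that commute with $t$. In the crossed product, $i$ and $t$ generate the quaternion algebra $(-1,t^2)$, while $M^\tau$ and $P_1$ generate the crossed product of $P_1$. These central simple subalgebras commute, and by dimension their tensor product is the whole algebra.
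\end{proof}

\begin{lemma}\label{realclass}
Let $4\mid n$, let $L\subseteq E$ with $[E:L]$ a power of $2$, and let $\chi\in\Irr(G)$ be $L$-valued. Then there are $j$ with $n_2\mid j\mid n$, and an extension $P_1$ of $\Gal((L(\zeta_j)\cap\R)/L)$ by $\{\pm1\}$, such that
\[
[\chi]_L=(-1,\nu_2(\chi))+[P_1].
\]
Both $P_1$ and $\Gal(L(\zeta_j)/L)$ have exponent dividing $n_2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{reduction}(i), and then Lemma~\ref{centraliser} with $\tau=c$. The class $[P_1]$ is split by $\R$, so $t^2=\nu_2(\chi)$.
\end{proof}

In the next four lemmas $k$ is a finite extension of $\Q_p$, its residue field has $q$ elements, and $D:=\Gal(k(\zeta_n)/k)$. The Galois group $T$ of the maximal tamely ramified extension of $k$ has the profinite presentation $\langle\tau,\phi\mid\phi\tau\phi^{-1}=\tau^q\rangle$, where $\tau$ generates inertia and $\phi$ is a Frobenius element \cite[(7.5.3)]{NSW}. We use the same letters for their images in quotients of $T$.

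\begin{lemma}\label{tame}
Let $P$ be an extension of $\Gal(M/k)$ by $\mu_N$, with $p\nmid|P|$, and let $t,u\in P$ lift $\tau,\phi$. Then the order of $[P]$ equals the order of $w:=utu^{-1}t^{-q}\in\mu_N$.
\end{lemma}
\begin{proof}
Since $t$ centralises $\mu_N$ and $u$ acts on it by $z\mapsto z^q$, the element $w$ does not depend on the lifts. Wild inertia is a pro-$p$ group, so $H^2(T,\mu_N)=H^2(k,\mu_N)\subseteq\Br(k)$. Therefore $[P]=0$ if and only if $T\to\Gal(M/k)$ lifts to $P$, that is, if and only if $w=1$. Finally, raising the factor set to a power raises $w$ to the same power.
\end{proof}

\begin{lemma}\label{odd}
Let $p$ be odd, $\chi\in\Irr(G)$, and $d:=m_k(\chi)$. Then $d\mid\gcd(p-1,n^*)$, and $D$ contains $C_d\times C_d$.
\end{lemma}
\begin{proof}
Witt's theorem gives $d\mid p-1$. For the other claims we may make the $\ell$-reduction for a prime $\ell\mid d$, so that $d>1$ is a power of $\ell$, and $q\equiv1\pmod\ell$. Take $N$ and $P$ from Lemma~\ref{reduction}(i), and put $\Delta:=P/\mu_N$, a quotient of $D$. With $t,u,w$ as in Lemma~\ref{tame}, the order of $w$ is $d$.

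Let $e$ be the order of $\tau\in\Delta$. As $\Delta$ is abelian, $e\mid q-1$. The group $\langle\mu_N,t\rangle$ is abelian of exponent $N$, so $\mu_N$ is a direct factor of it. Hence we may choose $t$ of order $e$. Now $utu^{-1}=wt$, so $w^e=1$. In particular $w^{q}=w$, i.e.\ $w$ is central. The identity $(ut)^N=u^Nt^Nw^{-N(N-1)/2}$ shows that $d$ divides $N(N-1)/2$, as well as $N$. Thus $d\mid n^*$.

Suppose that $\ell$ is odd or $q\equiv1\pmod4$. The order $f$ of the cyclic group $\Delta/\langle\tau\rangle$ divides $N$. Write
\[
u^f=zt^s,\qquad z\in\mu_N.
\]
From $u^N=1$ we get $z^{N/f}=1$. Since $u^f$ centralises $\mu_N$, we have $N\mid q^f-1$, and $q^f-1$ has the same $\ell$-part as $f(q-1)$. So $N/f$ divides $q-1$, and $z$ is central. Taking commutators of $u^f=zt^s$ with $t$ and with $u$ now gives $w^f=w^s=1$. Thus $d$ divides $e$, $f$ and $s$. The abelian group $\Delta$ has defining relations $\tau^e=1$ and $\phi^f=\tau^s$, so it maps onto $C_d\times C_d$. Any quotient of the finite abelian group $D$ is isomorphic to a subgroup of $D$, and this case is done.

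It remains to treat $\ell=2$ and $q\equiv3\pmod4$. Here $d=e=2$ and $4\mid n$. The $2$-extension $k(\zeta_n)/k$ is ramified, and therefore so is $k(\zeta_p)/k$. As $p\equiv3\pmod4$, the latter extension is quadratic. On the other hand, $k(i)/k$ is unramified and quadratic. So $D$ again maps onto $C_2\times C_2$.
\end{proof}

\begin{lemma}\label{dyadic}
Let $p=2$, and suppose that $m_k(\chi)=2$ for some $\chi\in\Irr(G)$. Then $4\mid n$. Moreover, either $[k:\Q_2]$ is odd, or $D$ has $2$-rank $3$ and $[k(\zeta_n):\Q_2(\zeta_n)]$ is odd.
\end{lemma}
\begin{proof}
The degree $[k(\zeta_n):\Q_2(\zeta_n)]$ divides $[k(\chi):\Q_2(\chi)]$. The latter is odd, since $m_{\Q_2}(\chi)\le2$ and a local extension of even degree splits all quaternion algebras.

Make the $2$-reduction, and take $N$, $P$ and $M:=k(\zeta_j)$ from Lemma~\ref{reduction}(i). If $N\le2$ then $P$ is elementary abelian and splits, so $4\mid n$. Assume that $D$ has $2$-rank at most $2$. We show that $[P]=(-1,\pm1)$. This forces $[k:\Q_2]$ to be odd, both after and before the reduction.

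Let $\Omega/k$ be the largest pro-$2$ extension inside the field obtained by adjoining all roots of unity to $k$. Its Galois group $A$ is open in $\Z_2^*\times\Z_2\cong\{\pm1\}\times\Z_2^2$. There are two cases.

If $A$ is torsion-free then $A\cong\Z_2^2$. Choose a basis $g_1,g_2$ in which $g_1$ acts on the $2$-power roots of unity by an exponent $s\ne1$. Pull $P$ back to $A$, and take lifts $u_1,u_2$, so that $u_1u_2u_1^{-1}=yu_2$ with $y\in\mu_N$. After a push-out to a larger $2$-group of roots of unity we can solve $x^{s-1}=y^{-1}$. Then $u_1$ and $xu_2$ commute, and define a splitting. Hence $[P]=0$.

Otherwise $A\cong\langle\sigma\rangle\times\Z_2^2$, where the involution $\sigma$ inverts the $2$-power roots of unity. Lemma~\ref{centraliser} gives $[P]=(-1,\pm1)+[P_1]$. Since $\Gal(M/k)\cong\langle\sigma\rangle\times\Gal(M^\sigma/k)$ has $2$-rank at most $2$, the second factor is cyclic, and so $P_1$ is abelian. Thus the map from $A/\langle\sigma\rangle\cong\Z_2^2$ to $\Gal(M^\sigma/k)$ lifts to $P_1$, and $[P_1]=0$.
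\end{proof}

\begin{lemma}\label{examples}
Let $4\mid n$. In each of the following cases, some $G$ has an orthogonal character $\chi$ with $m_k(\chi)=2$:
\begin{itemize}
\item[(a)] $p$ is odd and $D$ has $2$-rank $2$;
\item[(b)] $p=2$, $D$ has $2$-rank $3$, and $[k(\zeta_n):\Q_2(\zeta_n)]$ is odd;
\item[(c)] $p=2$, $[k:\Q_2]$ is odd, and the order of $2$ modulo some odd prime $\ell\mid n$ is not divisible by $4$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $L\subseteq E$ and $j\mid n$, with $\Gal(L(\zeta_j)/L)$ an elementary abelian $2$-group. Let $a,b\in L^*$ have square roots in $L(\zeta_j)$, with $a>0$, and let $x,y$ be the corresponding homomorphisms from the Galois group to $\Z/2\Z$. The factor set
\begin{equation}\label{cup}
(\sigma,\sigma')\mapsto(-1)^{x(\sigma)y(\sigma')}
\end{equation}
defines an extension of exponent dividing $4$, with class $(a,b)$. By Lemma~\ref{reduction}(ii), $(a,b)=[\chi]_L$ for an $L$-valued $\chi$, which is orthogonal because $a>0$. So it is enough to find such $L,a,b$ with $(a,b)$ non-split over some extension of $kL$.

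In cases (a) and (b) take $j=n$. Let $V$ be the subgroup generated by the involutions of $D$, and put $k':=k(\zeta_n)^V$ and $L:=F^{V\langle c\rangle}\subseteq k'$. Each character of $V$ extends to $V\langle c\rangle$, so it is given by the action on some $\sqrt b\in F$ with $b\in L^*$.

(a) As $V\not\le\langle c\rangle$, there is $a\in L$ with $\sqrt a\in E\setminus k'$. The field $k'$ has four square classes and $|V|=4$, so the elements $b$ above represent all these classes. The Hilbert symbol is non-degenerate, so one of them makes $(a,b)$ non-split over $k'$.

(b) By \eqref{decomp}, $N:=n_2\ge8$, the number $f_2$ is even, and $V$ contains all the involutions of $\Gamma_2$. Hence $k_0:=\Q_2(\zeta_n)^V$ is unramified over $\Q_2(\zeta_{N/2}+\zeta_{N/2}^{-1})$, and
\[
a:=(\zeta_N+\zeta_N^{-1})^2=(1+\zeta_{N/2})(1+\zeta_{N/2}^{-1})\in L
\]
is a uniformiser of $k_0$. The unramified quadratic extension of $k_0$ lies in $\Q_2(\zeta_n)$, so it is $k_0(\sqrt b)$ with $b$ as above. Then $(a,b)$ is non-split over $k_0$. It stays so over $k'$, as $[k':k_0]=[k(\zeta_n):\Q_2(\zeta_n)]$ is odd.

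(c) Take $L:=\Q(\zeta_\ell)\cap\R$, $j:=4\ell$, $a:=-(\zeta_\ell-\zeta_\ell^{-1})^2$ and $b:=-1$. The order of $2$ in $(\Z/\ell\Z)^*/\{\pm1\}$ is odd, so $[kL:\Q_2]$ is odd. The extension $kL(\sqrt{-a})=k(\zeta_\ell)$ of $kL$ is unramified, so $(-a,-1)=0$ over $kL$. Hence $(a,-1)=(-1,-1)\neq0$ over $kL$.
\end{proof}

We can now prove Theorem~\ref{mainthm}. Lemma~\ref{examples}, with $k=K_v$, shows that (a), (b) and (c) are necessary.

Conversely, assume that they hold. By the Albert--Brauer--Hasse--Noether theorem it suffices to prove $m_{K_v}(\chi)=1$ for all places $v$ and all orthogonal $\chi$. This is clear for infinite $v$. For $v$ above an odd prime we have $r_v\le1$, either by (a) or because $K_v(\zeta_n)/K_v$ is unramified. The claim then follows from Lemma~\ref{odd} and the Brauer--Speiser theorem. For $v\mid2$ with $[K_v:\Q_2]$ even, it follows from (b) and Lemma~\ref{dyadic}.

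Finally, let $v\mid 2$ with $[K_v:\Q_2]$ odd. Then (b) says that $\Gamma_2$ has $2$-rank at most $2$, and (c) says that $4$ divides the order of $2$ modulo each odd prime divisor of $n$. By \eqref{decomp}, either $n=n_2$ or $n_2=4$; in other words, $d_2=1$. We show that $m_{\Q_2}(\chi)=1$.

If $n=n_2$, then $\Q(\chi)$ has just one place above $2$, and $[\chi]_\Q$ splits at all other places. By the reciprocity law it splits everywhere.

Let $n_2=4$, and suppose that $m_{\Q_2}(\chi)=2$. Let $L\subseteq E$ be the field obtained from $\Q$ by the $2$-reduction, and put $k:=\Q_2L$. Then $m_k(\chi)=2$, so $[k:\Q_2]$ is odd by Lemma~\ref{dyadic}. Therefore $\Gal(k(\zeta_n)/k)$ is the whole Sylow $2$-subgroup $\langle\sigma\rangle\times\langle\psi\rangle$ of $\Gamma_2$. Here $\sigma$ inverts $i$ and fixes the roots of unity of odd order. The element $\psi$ fixes $i$, and acts with order divisible by $4$ on each non-trivial Sylow subgroup of $\mu_{n/4}$.

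By Lemma~\ref{realclass}, $[\chi]_L=[P_1]$, where $P_1$ and $\Delta:=\Gal(L(\zeta_j)/L)$ have exponent dividing $4$. If $j=4$ then $P_1=\{\pm1\}$, and $[P_1]=0$. If $j>4$, then $\psi$ acts with order exactly $4$ on each non-trivial Sylow subgroup of $\mu_{j/4}$. So $\psi^2$ inverts $\mu_{j/4}$, and $\sigma=c\psi^2$ in $\Delta$. Consequently the image of $\Gal(k(\zeta_n)/k)$ in $\Delta/\langle c\rangle$ is generated by $\psi$, and has order $4$. A lift of $\psi$ to $P_1$ also has order $4$, so $[P_1]$ splits over $k$. Both cases contradict $m_k(\chi)=2$, and Theorem~\ref{mainthm} is proved.

\begin{proof}[Proof of Corollary~\ref{cor}]
For $v\mid p$, the index of $D_v:=\Gal(K_v(\zeta_n)/K_v)$ in $\Gamma_p$ divides $[K_v:\Q_p]$.

(i) For $\kappa=1$ the conditions of Theorem~\ref{mainthm} hold for every $K$. Let $\kappa>1$, $K=\Q(\zeta_{4\kappa})\cap\R$, and $p\mid n$. The involution $(-1,1)$ in \eqref{decomp} neither fixes nor inverts $\zeta_{4\kappa}$, so it is not in $D_v$. Hence $D_v$ has even index in $\Gamma_p$, and smaller $2$-rank. This gives (a), (b) and (c).

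(ii) For odd $p\mid n$, \eqref{decomp} shows that each subgroup of $\Gamma_p$ of $2$-rank at most $1$ has index divisible by $d_p$, and that one of them has index $d_p$. Let $k_p$ be its fixed field. We saw above that a sufficient field can have a place $v\mid 2$ of odd degree only if $d_2=1$. Summing local degrees, we find that every $d_p$ divides the degree of any sufficient field.

Put $k_2:=\Q_2(i)$ if $d_2=2$, and $k_2:=\Q_2$ otherwise. The fields $k_p$ satisfy the conditions imposed on $K_v$ in Theorem~\ref{mainthm}. By weak approximation and Krasner's lemma, there is a monic $g\in\Q[X]$ of degree $d(n)$ such that $\Q_p[X]/(g)\cong k_p^{d(n)/d_p}$ for all $p\mid n$, all roots of $g$ are real, and $g$ is Eisenstein at a further prime. Then $\Q[X]/(g)$ is the required field.
\end{proof}

\section{Proof of Theorem~\ref{classthm}}

Let $\chi$ be $L$-valued, and take $j$ and $P_1$ from Lemma~\ref{realclass}. The divisors of $n$ satisfying the exponent condition that defines $h$ are closed under least common multiples. So $j\mid h$, and $M:=L(\zeta_j)\cap\R$ lies in $R$.

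Write $\Gal(M/L)$ as a direct product of non-trivial cyclic groups $\langle\sigma_\alpha\rangle$, of orders $o_\alpha$, and choose lifts $u_\alpha\in P_1$. Let $Z_\alpha$ be the fixed field of all the $\sigma_\beta$ with $\beta\neq\alpha$, and let $L(\sqrt{a_\alpha})$ be its quadratic subextension. The central extension $P_1$ is determined by the signs $[u_\alpha,u_\beta]$, for $\alpha<\beta$, and $u_\alpha^{o_\alpha}$. It is therefore a Baer sum of extensions in which just one of these signs is $-1$. By \eqref{cup} and the definition of a cyclic algebra,
\[
[P_1]=\sum_{\substack{\alpha<\beta\\ {[u_\alpha,u_\beta]}=-1}}(a_\alpha,a_\beta)\;+\sum_{u_\alpha^{o_\alpha}=-1}(Z_\alpha/L,-1).
\]
In the second sum $u_\alpha$ has order $2o_\alpha$, so $o_\alpha\mid n_2/2$. Hence $[P_1]\in B_n(L)$, and $[\chi]_L$ lies in the stated coset.

For the converse, consider the extensions of $\Gal(L(\zeta_h)/L)$ by $\{\pm1\}$ of exponent dividing $n_2$. Their classes form a group, since a Baer sum is a section of a direct product. This group contains $(-1,-1)$ and the generators $(a,b)$ of $B_n(L)$, as these come by pull-back from groups of exponent dividing $4$. It also contains the generators $(Z/L,-1)$, which come by pull-back from cyclic groups of order $2[Z:L]$. By Lemma~\ref{reduction}(ii), each element of $(-1,\nu)+B_n(L)$ is thus $[\chi]_L$ for an $L$-valued $\chi$. As $\R$ splits $B_n(L)$, we have $\nu_2(\chi)=\nu$.

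It follows that if $K$ is sufficient then $KL$ splits $B_n(L)$. Conversely, assume this splitting for all $L$, and let $\chi$ be orthogonal. Take the field $L$ obtained from $\Q$ by the $2$-reduction. Then $m_{KL}(\chi)=1$, and $[KL:K(\chi)]$ is odd. Since $m_K(\chi)\le2$, we get $m_K(\chi)=1$. This proves Theorem~\ref{classthm}.

\section{Proof of Theorem~\ref{localthm}}

Let $d$ be the number specified in (i) or (ii). The integers satisfying the two conditions in (i) are closed under least common multiples. So Witt's theorem and Lemmas~\ref{odd} and~\ref{dyadic} show that each $m_k(\chi)$ divides $d$. We have to attain $d$.

For $p=2$, use Lemma~\ref{examples}(b), or, when $[k:\Q_2]$ is odd, the faithful irreducible character of the quaternion group $Q_8$, whose class is $(-1,-1)$.

For $p$ odd, choose $V\cong C_d\times C_d$ in $D$, and put $k':=k(\zeta_n)^V$. The extension $k(\zeta_n)/k'$ is tame, so the elements $\tau,\phi$ attached to $k'$ generate $V$, and hence form a basis of it. Note that $\mu_d\subset\Q_p$. Let $P$ be the central extension of $V$ by $\mu_d$ in which lifts $t,u$ of $\tau,\phi$ satisfy
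\[
t^d=u^d=1,\qquad utu^{-1}t^{-1}=\zeta_d.
\]
This is the Heisenberg group over $\Z/d\Z$. Its exponent is $d$ for odd $d$, and $2d$ for even $d$, so it divides $n$. Since $d\mid p-1$, the element $w$ of Lemma~\ref{tame} is $\zeta_d$, and $[P]$ has order $d$. Lemma~\ref{reduction}(ii) gives a character $\chi$ with $m_{k'}(\chi)=d$, and then $m_k(\chi)=d$. This proves Theorem~\ref{localthm}.

\section{Related work and remarks}

The sufficiency of $E$ is proved in \cite{Pa} by means of Serre's induction theorem; an independent proof by Guralnick and Navarro is reported there. Rumynin and Taylor \cite[Sect.~4.4]{RT} have extended it to antilinear representations, which we do not treat. For ordinary real representations their field is again $E$.

Corollary~\ref{cor}(i) is a real counterpart of a theorem of Solomon \cite{So}. Goldschmidt and Isaacs \cite{GI}, with a refinement by Fein \cite{Fe}, showed that $\ell\nmid m_K(\chi)$ if $\Gal(K(\zeta_n)/K)$ has a cyclic Sylow $\ell$-subgroup, provided for $\ell=2$ that $-1$ is a sum of two squares in $K$. Their result already shows that condition (a) makes the local indices at odd primes trivial. Theorem~\ref{localthm} gives a quantitative version of it over local fields, together with a converse. It also sharpens, locally, the divisibility $m_\Q(\chi)\mid n$ of Fein and Yamada \cite{FY}.

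The classes arising from finite groups with no bound on the exponent form the Schur group of a field. It has been studied by Yamada \cite{Ya}, Janusz \cite{Ja}, Pendergrass \cite{Pe}, and Herman, Olteanu and del R\'{\i}o \cite{HOR}, and the method of normalising the factor sets in Theorem~\ref{BW} comes from this line of work. In particular, Lemma~\ref{tame} is a form of the index formula of \cite[Ch.~4]{Ya}, and the torsion-free case of Lemma~\ref{dyadic} is part of Yamada's determination of the dyadic Schur group. The case of $2$-groups in Theorem~\ref{mainthm} is due to Roquette \cite{Ro}, and an argument by reciprocity appears in \cite{Ya2}. We have not found Theorems~\ref{mainthm}--\ref{localthm} or Corollary~\ref{cor}(ii) in the literature.

When $[E:L]$ is not a power of $2$, Theorem~\ref{classthm} describes $[\chi]_L$ only after an extension of odd degree. This loses nothing for Schur indices, but we do not determine exactly which classes occur over such an $L$ itself.

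\end{document}
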